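\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{standing}{Standing Hypothesis}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hM}{\widehat{M}}
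\newcommand{\hD}{\widehat{D}}
\newcommand{\bL}{\overline{L}}
\newcommand{\pic}{\pi^{\mathrm{c}}}
\newcommand{\Bet}{B_{\text{\'et}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Th}{Th}

\title{The Chromatic Height of Normed Motivic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	We prove that a $\KK(n{-}1)$-acyclic normed motivic spectrum is $\KK(n)$-acyclic, over any base on which the prime is invertible, answering a question of Bachmann--Hahn.
	The proof uses norms both to establish the vanishing over separably closed fields and to descend it.
	We also answer a second question of theirs, by constructing a non-zero normed spectrum in which $\tau = 0$.
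\end{abstract}

\section*{Introduction}

The chromatic support of a commutative ring spectrum has no gaps.
The first result in this direction is the solution of May's nilpotence conjecture by Mathew--Naumann--Noel \cite{MNN}, which shows that a rationally trivial commutative ring spectrum is acyclic for all Morava K-theories of finite height.
Hahn extended this to every height, and Burklund--Schlank--Yuan later gave another proof.

\begin{thm}[{\cite{Hahn}, \cite{BSY}}]\label{hahn}
	Let $\cE$ be an $\mathbb{E}_\infty$-ring spectrum and let $n \geq 1$.
	If $\cE$ is acyclic for the Morava K-theory of height $n-1$, then it is acyclic for the Morava K-theory of height $n$.
\end{thm}

This is what makes the height of a commutative ring spectrum a single number, in terms of which redshift is stated.

Motivic homotopy theory has its own Morava K-theories $\KK(n)$, and the analogue of Theorem~\ref{hahn} for motivic $\mathbb{E}_\infty$-rings is false.
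Over $\CC$, the quotient of $\KK(n)$ by the class $\tau \in \pi_{0,-1}$ is a non-zero $\mathbb{E}_\infty$-ring \cite[\S1.1]{BHahn}.
Bachmann--Hoyois introduced the stronger notion of a normed spectrum, which has multiplications indexed by finite \'etale maps \cite{BHoy}.
Bachmann--Hahn proved a version of May's conjecture for normed spectra \cite{BHahn}.
Its key step is, in essence, the analogue of Theorem~\ref{hahn} for rationally trivial normed spectra, and they asked whether the analogue holds at all heights \cite[\S1.2]{BHahn}.
To our knowledge, this was open for every $n \geq 2$, even over $\CC$.
We show that it does.

\begin{theorem}[{Theorem~\ref{main-thm}}]\label{main-intro}
	Let $S$ be a scheme on which the prime $p$ is invertible, let $R \in \SH(S)$ be a normed spectrum, and let $n \geq 1$. Then, at the prime $p$,
	\[
		\KK(n{-}1) \otimes R = 0
		\qquad\text{implies}\qquad
		\KK(n) \otimes R = 0.
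	\]
\end{theorem}

Over an algebraically closed field, inverting $\tau$ leads back to ordinary homotopy theory.
One may therefore hope to reduce statements of this kind to topology, by showing that inverting $\tau$ cannot kill a non-zero normed spectrum.
Bachmann--Hahn asked whether a normed spectrum in which a power of $\tau$ vanishes must be zero \cite[\S1.2]{BHahn}.
The answer is no, and the failure is visible at every height.

\begin{theorem}[{Theorem~\ref{tau-thm}}]\label{tau-intro}
	Over an algebraically closed field of characteristic different from $p$, there is a $p$-complete normed $\MGL$-algebra $R$ such that
	\[
		\tau = 0 \in \pi_{0,-1}R
		\qquad\text{and}\qquad
		\KK(n) \otimes R \neq 0 \quad\text{for all $n \geq 0$}.
	\]
\end{theorem}

\begin{remark}
	The assumption on $p$ in Theorem~\ref{main-intro} cannot be removed (Proposition~\ref{char-p}).
	Bachmann--Hahn also ask about relations among Krause's exotic theories $\KK(\beta_{ij})$, which we do not address.
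\end{remark}

Our approach to Theorem~\ref{main-intro} is modeled on Ben-Moshe's proof of the redshift bound \cite{BM}.
There, a vanishing is established over an algebraic closure, moved to a finite Galois extension by following the unit of a ring, and then descended using the fact that the norm of zero is zero.
We use the last idea twice, once for objects and once for elements (Proposition~\ref{principle}).
Write $m = n-1$.
The steps are as follows, where the first three take place over a separably closed field:

\begin{enumerate}[label=(\arabic*)]
	\item The hypothesis implies that a power of $v_m$ kills the unit of $\MGL_{(p)}/(v_0, \dotsc, v_{m-1}) \otimes R$ (Proposition~\ref{K-to-B}).
	\item After inverting $\tau$, the vanishing at height $n$ follows from Theorem~\ref{hahn} (Proposition~\ref{tau-inverted}).
	\item Modulo $\tau$, and after inverting $v_n$, the norm along a $\mu_p$-torsor turns the relation $v_m^j = 0$ into $v_m^{j-1} = 0$. This gives the vanishing modulo $\tau$ (Propositions~\ref{norm-relation} and~\ref{mod-tau}).
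	\item The vanishing therefore holds over a finite Galois extension of each residue field of $S$ (Proposition~\ref{finite-stage}), and the norm along this extension descends it (Proposition~\ref{descent}).
	\item A ring that vanishes at every point of $S$ is zero (Theorem~\ref{main-thm}).
\end{enumerate}

Theorem~\ref{tau-intro} shows that the third step cannot be skipped.
Its difficulty is that the relation $v_m^j = 0$ holds only in a quotient of $\MGL \otimes R$, which is not normed.
We therefore take the norm of the quotient as a module, and identify the lowest homotopy module of the result in the Chow t-structure.
The same t-structure shows that the ring in Theorem~\ref{tau-intro} is non-zero.

\subsection*{Acknowledgements}

Besides \cite{BM}, this paper borrows several ideas.
That norms allow one to test the vanishing of a normed motivic spectrum after a separable extension appears in \cite[\S5]{BHahn}, and the argument of \cite{BM} was inspired by Elmanto--Nardin--Yang \cite{ENY}.
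Lowering the exponent of $v_m$ by a power operation is the idea of Hahn's proof \cite{Hahn}, and the case $m = 0$ follows \cite{MNN,BHahn}.
The Chow t-structure, and its relation to $\tau$, are due to Gheorghe--Wang--Xu and Bachmann--Kong--Wang--Xu \cite{GWX,BKWX}.

\section*{The Proof}

\begin{notn}
	We write $T = \Sigma^{2,1}\one$ and $M = \MGL_{(p)}$.
	Let $L = \ZZ_{(p)}[a_1, a_2, \dotsc]$ be the $p$-local Lazard ring, which maps to $\pi_{2*,*}M$, and let $F$ be its formal group law.
	We fix any homogeneous generators for which $v_0 = p$ and $v_i = a_{p^i-1}$ satisfy
	\[
		[p](x) \equiv v_i x^{p^i} \mod (I_i, x^{p^i+1}),
		\qquad I_i := (v_0, \dotsc, v_{i-1}).
	\]
	Quotients of $M$-modules by elements are iterated cofibers, and we set
	\[
		\rP(i) = M/(v_0, \dotsc, v_{i-1}),
		\quad \rB(i) = \rP(i)[v_i^{-1}],
		\quad \KK(i) = \rB(i)/(a_j \mid j \neq p-1, p^2-1, \dotsc, p^i-1).
	\]
	These are defined over $\ZZ$.
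	We usually omit base change from the notation.
	All $L$-modules and power series rings are graded, and all elements are homogeneous.
\end{notn}

\begin{standing}
	Throughout this section $S$ is a $\ZZ[1/p]$-scheme, $n \geq 1$, $m = n-1$, and $R \in \SH(S)$ is a normed spectrum with $\KK(m) \otimes R = 0$.
\end{standing}

We recall what we need about norms from \cite[\S\S3--5, \S7]{BHoy}.
A finite \'etale map $f\colon Y \to X$ gives a symmetric monoidal functor $f_\otimes\colon \SH(Y) \to \SH(X)$, which is the tensor product when $f$ is split.
It preserves sifted colimits, commutes with base change, and sends the zero section $\one \to \Th(V)$ of a vector bundle to that of $f_*V$.
It distributes over direct sums, and in particular $f_\otimes(0) = 0$ when $f$ is surjective.
A normed spectrum $R$ over $S$ has a commutative algebra map $f_\otimes R \to R$ for every such $f$ between smooth $S$-schemes.
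The spectrum $M$ is normed over any base \cite[\S12, \S16]{BHoy}, so we can define the norm of an $M$-module by
\[
	N_f Z := f_\otimes Z \otimes_{f_\otimes M} M,
\]
and it has the same formal properties.
The norms of $R$ enter the proof only through the following form of the vanishing descent principle of \cite{BM}.

\begin{prop}\label{principle}
	Let $k$ be a field over $S$, and let $f\colon Y \to X$ be a finite \'etale surjection of smooth $k$-schemes which is a base change of one between smooth $S$-schemes.
	Let $Z$ be an $M$-module over $Y$.
	\begin{enumerate}[label=(\arabic*)]
		\item If a map $T^w \to Z$ becomes null in $Z \otimes R$, then its norm $f_\otimes T^w \to N_f Z$ becomes null in $N_f Z \otimes R$.
		\item If $Z \otimes R = 0$, then $N_f Z \otimes R = 0$.
	\end{enumerate}
\end{prop}

\begin{proof}
	By base change, we have a commutative algebra map $f_\otimes R \to R$ over $X$.
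	Since it preserves the unit, the map in (1) is the composite
	\[
		f_\otimes T^w \too f_\otimes(Z \otimes R) \simeq f_\otimes Z \otimes f_\otimes R \too N_f Z \otimes R,
	\]
	and the first arrow factors through $f_\otimes(0) = 0$.
	In (2) we have $f_\otimes Z \otimes f_\otimes R = 0$.
	Extending scalars along $f_\otimes M \to M$ and $f_\otimes R \to R$ gives the claim.
\end{proof}

Next we replace $\KK(m)$ by $\rB(m)$.
The topological version of this comparison is due to Johnson--Wilson \cite{JW}, and see \cite{Joachimi} for a version over $\CC$.

\begin{prop}\label{K-to-B}
	Let $k$ be any field, let $Z \in \SH(k)$, and let $i \geq 0$.
	If $\KK(i) \otimes Z = 0$, then $\pi_{*,*}(\rB(i) \otimes Z) = 0$.
\end{prop}

\begin{proof}
	Put $Z' = \rB(i) \otimes Z$ and $Q = \pi_{*,*}Z'$, so that $Q$ is a module over $L' = L[v_i^{-1}]/I_i^s$ for some $s \geq 1$.
	Let
	\[
		E = M[v_i^{-1}]/(a_j \mid j \neq p-1, \dotsc, p^i-1),
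		\qquad E_* = \ZZ_{(p)}[v_1, \dotsc, v_i][v_i^{-1}],
	\]
	so that $\KK(i) = E/(v_0, \dotsc, v_{i-1})$.
	We have $\pi_{*,*}(M \otimes Z') = W \otimes_L Q$, where $W = L[b_1, b_2, \dotsc]$ classifies strict isomorphisms of formal group laws \cite[\S6]{NSO}.
	By Landweber's theorem $E_* \otimes_L W$ is flat over $L$, so $\Tor^L_*(E_*, W \otimes_L Q)$ is concentrated in degree $0$.
	Thus the spectral sequence of the Koszul filtration of $E$ collapses, and
	\[
		\pi_{*,*}(E \otimes Z') = E_* \otimes_L W \otimes_L Q.
	\]
	Since $I_i$ is an invariant ideal, $v_0, \dotsc, v_{i-1}$, acting through $E$, are nilpotent on this module.
	They are then nilpotent on the homotopy groups of each of the successive cofibers leading from $E \otimes Z'$ to $\KK(i) \otimes Z' = 0$.
	A nilpotent endomorphism is invertible only on the zero module, so $E_* \otimes_L W \otimes_L Q = 0$ by descending induction.
	By Lazard's theorem, all formal group laws of height $i$ over an algebraically closed field are isomorphic.
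	Hence $E_* \otimes_L W \otimes_L L'$ is faithfully flat over $L'$, and $Q = 0$.
\end{proof}

For an $M$-module $Z$ over a field, write $\pic_i Z = \bigoplus_w \pi_{2w+i,w}Z$.
Over a field of characteristic different from $p$, the Hopkins--Morel--Hoyois theorem gives (see \cite[\S8]{Hoyois}, \cite[\S7]{Spitzweck})
\begin{equation}\label{HM}
	\pic_0 M = L,
	\qquad \pic_i M = 0 \quad\text{for $i < 0$}.
\end{equation}

From here through Proposition~\ref{mod-tau}, we work over a \emph{separably closed} field $k$ over $S$.
Let $\hM$ be the $p$-completion of $M$, and note that $\rP(i)$ and $\rB(i)$ are $\hM$-modules for $i \geq 1$.
Let $\mu = \mu_{p^\infty}(k)$, considered as a discrete group.
An embedding of $\mu$ into the circle gives a $p$-adic equivalence $B\mu \to \CC\PP^\infty$.
Regarding these as constant motivic spaces, and pulling back the first Chern class along $B\mu \to B\Gm$, we get
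\[
	c \in \hM^{2,1}(B\mu) \simeq \hM^{2,1}(\CC\PP^\infty).
\]
We let $\tau \in \pi_{0,-1}\hM$ be the restriction of $c$ to $S^2$.
Its image in $H^{0,1}(k; \Fp) = \mu_p(k)$ is a primitive root of unity, and $H^{*,*}(k; \Fp) = \Fp[\tau]$.
The slice spectral sequence \cite[\S8]{Hoyois} of $M/p$ thus collapses for parity reasons, and gives
\begin{equation}\label{coefficients}
	\pi_{*,*}(M/p) = (L/p)[\tau].
\end{equation}
In particular $\tau$ generates the $\ZZ_p$-module $\pi_{0,-1}\hM$, and agrees with the usual class up to a unit.

\begin{prop}\label{tau-inverted}
	$\pi_{*,*}(\rB(n) \otimes R)[\tau^{-1}] = 0$.
\end{prop}

\begin{proof}
	The mapping spectrum
	\[
		\cE := \map(\one, \hM[\tau^{-1}] \otimes R)
	\]
	is an ordinary $p$-local $\mathbb{E}_\infty$-ring spectrum, and $\tau^{-1}c$ is a complex orientation of it.
	Since the maps from $B\mu$ to $B\Gm$ and to $\CC\PP^\infty$ are maps of groups, its formal group law is $\tau^{-1}F(\tau y, \tau z)$.
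	So the element $v_i$ of $\cE$ is $\tau^{p^i-1}v_i$, and for $i \geq 1$ we have
	\[
		\cE/(v_0, \dotsc, v_{i-1})[v_i^{-1}] \simeq \map(\one, \rB(i)[\tau^{-1}] \otimes R).
	\]
	Recall that a complex oriented ring is acyclic for the Morava K-theory of height $i$ if and only if the left hand side vanishes.
	By Proposition~\ref{K-to-B}, $\cE$ is acyclic at height $m$.
	(For $m = 0$, that proposition says that a power of $p$ vanishes in $M \otimes R$, hence in $\cE$.)
	By Theorem~\ref{hahn}, $\cE$ is acyclic at height $n$.
	This is the claim in weight $0$, and multiplication by $\tau$ gives it in all weights.
\end{proof}

We turn to the vanishing modulo $\tau$.
Call an $M$-module \emph{cellular} if it is in the localizing subcategory generated by the modules $T^w M := T^w \otimes M$ for $w \in \ZZ$, and \emph{free} if it is a direct sum of such modules.
By \eqref{HM}, cellular modules carry a t-structure whose homotopy objects are the $\pic_i$, the cellular Chow t-structure.
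Its connective objects, which we simply call \emph{connective}, are the geometric realizations of free modules.
It is compatible with $\otimes_M$, and its heart is the category of graded $L$-modules.

\begin{notn}
	For an $L$-module $Q$, we denote by $Q^\heartsuit$ the corresponding object of the heart, and we set
	\[
		\kappa(Q) := \ker\big(Q \too \pic_0(Q^\heartsuit \otimes R)\big).
	\]
\end{notn}

The submodule $\kappa(Q)$ is preserved by $L$-linear maps of any degree, so it is an ideal when $Q$ is an $L$-algebra.
Its formation commutes with filtered colimits.
Moreover, the truncation map $Z \to (\pic_0 Z)^\heartsuit$ shows that
\begin{equation}\label{truncation}
	\ker\big(\pic_0 Z \too \pic_0(Z \otimes R)\big) \subseteq \kappa(\pic_0 Z)
	\qquad\text{for connective $Z$}.
\end{equation}

For $r \geq 1$, consider the $\mu_p$-torsor
\[
	f\colon U_r := \Aff^r \smallsetminus 0 \too V_r := U_r/\mu_p.
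\]
The scheme $V_r$ is the complement of the zero section of $\mathcal{O}(-p)$ over $\PP^{r-1}$.
Hence the suspension spectra of $U_r$ and $V_r$ are dualizable, and, with $x = c_1(\mathcal{O}(-1))$, we have
\[
	M^{U_r} \simeq M \oplus \Sigma T^{-r}M,
	\qquad M^{V_r} \simeq M^{\PP^{r-1}}/[p](x).
\]
Both modules are connective, with
\[
	\pic_0 M^{U_r} = L,
	\qquad \pic_0 M^{V_r} = \Lambda_r := L[x]/(x^r, [p](x)).
\]
Put $\Lambda = \lim_r \Lambda_r = L[[x]]/[p](x)$, and let $t \in \Lambda$ be the transfer of $1$ along $f$.
For $X$ a product of projective spaces, the norm along $X \times f$ and the Thom isomorphism $N_f(T^w M) \simeq T^{pw}M$ define the power operation
\[
	\psi\colon M^{2w,w}(X) \too M^{2pw,pw}(X \times V_r).
\]
It is multiplicative and natural in $X$ and $r$.
For $X$ a point, it gives $\psi\colon L \to \Lambda$.

For a free module $G = \bigoplus_{s \in \Omega} T^{w_s}M$, the distributive law reads
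\begin{equation}\label{distributive}
	N_f G \simeq \bigoplus_{s \in \Omega} T^{pw_s}M \ \oplus \bigoplus_{[s_1, \dotsc, s_p]} f_\sharp(T^{w_{s_1} + \dotsb + w_{s_p}}M),
\end{equation}
where the second sum is over the free orbits of the cyclic group on $\Omega^p$, and $f_\sharp \simeq f_*$.
The norm of a map $(b_s)\colon G \to M$ is given by $\psi(b_s)$ on the summands of the first kind, and by the adjoint of $b_{s_1} \dotsm b_{s_p}$ on those of the second kind.
The next formulas are the motivic forms of those of Quillen and Ando \cite{Quillen,Ando}, and see also \cite[\S2]{BHahn}.

\begin{prop}\label{formulas}
	The following hold.
	\begin{enumerate}[label=(\arabic*)]
		\item $t = [p](x)/x$, and $\psi(a) \equiv a^p$ modulo $x$ for $a \in L$.
		\item $\psi$ is additive modulo $t$, and $\psi(d) = d + \frac{d^p-d}{p}t$ for integers $d \geq 0$.
		\item Over $\Lambda/t$, there is a homomorphism of formal group laws $\phi\colon F \to \psi_*F$ such that $\phi'(0)$ is a unit multiple of $x^{p-1}$.
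	\end{enumerate}
\end{prop}

\begin{proof}
	Setting $x = 0$ is restriction to a $k$-point of $V_r$, over which $f$ is split.
	It therefore sends $\psi(a)$ to $a^p$ and $t$ to $p$.
	Since $\mathcal{O}(-1)$ is trivial on $U_r$, the projection formula gives $xt = 0$.
	Hence $t$ is a multiple of $[p](x)/x$, by a power series whose constant term is $1$, which proves (1).

	Factor $a+b$ through the direct sum of two free modules of rank one.
	By \eqref{distributive}, the difference $\psi(a+b) - \psi(a) - \psi(b)$ is a transfer from $M^{2*,*}(X \times U_r) = M^{2*,*}(X)$, so it is $t$ times a class on $X$.
	In particular $\psi(d) = d + \ell t$ for some $\ell \in L$, and setting $x = 0$ determines $\ell$.

	The first Chern class $y$ of a line bundle $\mathcal{L}$ is its zero section followed by a Thom isomorphism.
	Its norm is thus the zero section of $\mathcal{L} \otimes f_*\mathcal{O} = \bigoplus_{i=0}^{p-1}\mathcal{L}(-i)$ followed by an isomorphism.
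	Passing to the limit over projective spaces and over $r$, we get
	\[
		\psi(y) = \phi(y) := u \cdot \prod_{i=0}^{p-1}(y +_F [i](x))
	\]
	for a unit $u \in \Lambda[[y]]$.
	Applying $\psi$ to the class $c_1(\mathcal{L} \otimes \mathcal{L}') = F(y,z)$ and using (2), we get $\phi(F(y,z)) = (\psi_*F)(\phi(y), \phi(z))$ modulo $t$.
\end{proof}

We can now show that power operations act on relations which hold only modulo an ideal.

\begin{prop}\label{norm-relation}
	Let $J \subseteq L$ be an ideal, and let $J' \subseteq \Lambda_r$ be the ideal generated by $tJ$ and the elements $\psi(b) - \psi(b')$ with $b - b' \in J$.
	Then, for $a \in L$,
	\[
		a \in \kappa(L/J)
		\qquad\text{implies}\qquad
		\psi(a) \in \kappa(\Lambda_r/J').
	\]
\end{prop}

\begin{proof}
	Let $h\colon V_r \to \Spec k$ be the structure map.
	For an $M$-module $Z$ over $k$, put $\Psi(Z) = h_* N_f(Z_{U_r})$.
	Since $h_*$ preserves colimits, $\Psi$ preserves sifted colimits.
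	We claim that if $Z$ is connective, then $\Psi(Z)$ is connective, and the projection map
	\[
		\Psi(Z) \otimes R \too h_*(N_f(Z_{U_r}) \otimes R)
	\]
	is an isomorphism.
	It suffices to check this for free modules.
	By \eqref{distributive}, it then follows from the connectivity of $M^{V_r}$ and $M^{U_r}$ and the dualizability of $V_r$ and $U_r$.

	Take $Z = (L/J)^\heartsuit$.
	The map $M \to Z$ induces $\Lambda_r = \pic_0\Psi(M) \to \pic_0\Psi(Z)$.
	The torsor $f$ is defined and \'etale over $\ZZ[1/p]$, so Proposition~\ref{principle}(1) applies to it.
	Together with the claim, it shows that $\psi(a)$ maps to zero in $\pic_0(\Psi(Z) \otimes R)$.
	By \eqref{truncation}, the image of $\psi(a)$ lies in $\kappa(\pic_0\Psi(Z))$.

	It remains to show that $\Lambda_r \to \Lambda_r/J'$ factors through $\pic_0\Psi(Z)$.
	Choose a simplicial resolution $G_\bullet$ of $Z$ by free modules, with $G_0 = M$.
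	Since the $\Psi(G_i)$ are connective, $\pic_0\Psi(Z)$ is the coequalizer of
	\[
		\pic_0\Psi(G_1) \rightrightarrows \Lambda_r.
	\]
	The two face maps $G_1 \to M$ are given by families $(b_s)$ and $(b'_s)$ in $L$ which are congruent modulo $J$.
	By \eqref{distributive}, $\pic_0\Psi(G_1)$ is a sum of shifts of $\Lambda_r$ and of $L$.
	On these, the difference of the two maps is multiplication by $\psi(b_s) - \psi(b'_s)$ and by $t \cdot (b_{s_1} \dotsm b_{s_p} - b'_{s_1} \dotsm b'_{s_p})$, respectively.
	Both elements lie in $J'$.
\end{proof}

\begin{prop}\label{mod-tau}
	$\rB(n)/\tau \otimes R = 0$.
\end{prop}

\begin{proof}
	Put $\bL = L[v_n^{-1}]/I_m$.
	The module $\rP(m)$ is connective with $\pic_0\rP(m) = L/I_m$.
	By Proposition~\ref{K-to-B} and \eqref{truncation}, a power of $v_m$ lies in $\kappa(L/I_m)$, hence in $\kappa(\bL)$.
	Let $j \geq 0$ be minimal with $v_m^j \in \kappa(\bL)$.
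	If $j = 0$, then the ring $\bL^\heartsuit \otimes R$ is zero.
	This suffices, since \eqref{coefficients} identifies $\rB(n)/\tau$ with $(\bL/v_m)^\heartsuit = \bL^\heartsuit/v_m$.

	Assume then that $j \geq 1$, and put $C = \bL/v_m^j$.
	Multiplication by $v_m^j$ is zero on the ring $\pic_0(\bL^\heartsuit \otimes R)$, so this ring injects into $\pic_0(C^\heartsuit \otimes R)$.
	To contradict the minimality of $j$, it is thus enough to prove that
	\begin{equation}\label{goal}
		v_m^{j-1} \in \kappa(C).
	\end{equation}
	Choose $s$ such that $v_n^s v_m^j \in \kappa(L/I_m)$.
	Let $D$ be any $\Lambda$-algebra in which $x$ is nilpotent, $v_n$ is invertible, and the generators of the ideal $I_m'$ vanish.
	Proposition~\ref{norm-relation} gives $\psi(v_n)^s\psi(v_m^j) \in \kappa(D)$.
	By Proposition~\ref{formulas}(1), $\psi(v_n)$ is a unit in $D$, so
	\begin{equation}\label{normed}
		\psi(v_m^j) \in \kappa(D).
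	\end{equation}

	Suppose first that $m \geq 1$.
	Over $\bL$ we can write $[p](x) = x^{p^m}g(x)$, where
	\[
		g = v_m u_1 + x^e u_2,
		\qquad e = p^n - p^m = (p-1)p^m,
	\]
	for power series with $u_1(0) = 1$ and $u_2(0) = v_n$.
	In the ring $\hD = \bL[[x]]/g$ we have $t = 0$, and $v_m$ is a unit multiple of $x^e$.
	Moreover, $x$ is not a zero divisor in $\hD$, because $g(0) = v_m$ is not a zero divisor in $\bL$.
	Over $\hD$, Proposition~\ref{formulas}(3) gives
	\[
		[p]_{\psi_*F}(\phi(y)) = \phi([p]_F(y)) = \phi'(0)\, v_m\, y^{p^m} + \dotsb.
	\]
	Since $\phi'(0)$ is not a zero divisor, $[p]_{\psi_*F}$ has no terms of degree less than $p^m$.
	That is, the ring map $\psi\colon L \to \hD$ kills $I_m$, so the generators of $I_m'$ vanish in $\hD$.
	Comparing the coefficients of $y^{p^m}$, we get $\psi(v_m)\,\phi'(0)^{p^m-1} = v_m$.
	As $e - (p-1)(p^m-1) = p-1$, we conclude that $\psi(v_m)$ is a unit multiple of $x^{p-1}$.

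	Now take $D = \hD/v_m^j = C[[x]]/g$, in which $x^{ej} = 0$.
	By \eqref{normed}, the ideal $\kappa(D)$ contains $x^{(p-1)j}$.
	Since $p-1 < e$, it contains $x^{ej-1}$, and hence $v_m^{j-1}x^{e-1}$.
	As $v_m$ is nilpotent in $C$, Weierstrass division shows that $D$ is free over $C$ on $1, x, \dotsc, x^{e-1}$.
	Taking the coefficient of $x^{e-1}$ is an $L$-linear map $D \to C$, and applying it gives \eqref{goal}.

	Suppose now that $m = 0$, so that $I_m' = 0$, and take $D = C[[x]]/[p](x)$.
	By Weierstrass division, $D$ is free over $C$ on $1, x, \dotsc, x^{p-1}$.
	We have $x^p \in pD$, so $x$ is nilpotent and $t \equiv v_1 x^{p-1}$ modulo $pD$.
	Since $p^j = 0$ in $D$, Proposition~\ref{formulas}(2) gives
	\[
		\psi(p^j) = -p^{j-1}t = -p^{j-1}v_1 x^{p-1}.
	\]
	Taking the coefficient of $x^{p-1}$ in \eqref{normed} gives \eqref{goal}.
\end{proof}

It remains to descend to $S$.
To have a unit to follow, we replace $\rB(n)$ by the ring
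\[
	\rA(n) := \End_M(\rP(n)) \otimes_M M[v_n^{-1}].
\]
It is built by finitely many cofiber sequences from shifts and twists of $\rB(n)$, and $\rB(n)$ is a module over it.
Hence, over any base, $\rA(n) \otimes R = 0$ if and only if $\rB(n) \otimes R = 0$.
We shall use the continuity and localization properties of $\SH$, for which see \cite[Appendix C]{Hoyois-trace}.

\begin{prop}\label{finite-stage}
	Every field $k$ over $S$ has a finite Galois extension over which $\rB(n) \otimes R$ vanishes.
\end{prop}

\begin{proof}
	Over the separable closure of $k$, Proposition~\ref{mod-tau} says that $\tau$ acts invertibly on $\rB(n) \otimes R$.
	So Proposition~\ref{tau-inverted} gives $\pi_{*,*}(\rB(n) \otimes R) = 0$, and therefore $\pi_{0,0}(\rA(n) \otimes R) = 0$.
	By continuity, this ring is the filtered colimit of the corresponding rings over the finite Galois extensions of $k$.
	Over one of them the unit is null, and thus $\rA(n) \otimes R$ is zero.
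\end{proof}

\begin{prop}\label{descent}
	Let $k'/k$ be a finite Galois extension of fields over $S$.
	If $\rB(n) \otimes R$ vanishes over $k'$, then it vanishes over $k$.
\end{prop}

\begin{proof}
	Let $Z_0 = \rB(n) \otimes R \in \SH(k)$, and let $f\colon \Spec k' \to \Spec k$ have degree $d$.
	By induction on $d$, we may assume that $d > 1$ and that $Z_0$ vanishes over every intermediate field other than $k$.
	Consider the functor on $M$-modules over $k'$ given by
	\[
		\Phi(Z) := Z_0 \otimes_M N_f Z.
	\]
	By the distributive law, $N_f(Z \oplus Z')$ is the sum of $N_f Z$, of $N_f Z'$, and of terms indexed by the orbits of non-empty proper subsets of the Galois group.
	No such subset is fixed, so these terms are induced from intermediate fields other than $k$, and they vanish after tensoring with $Z_0$.
	Thus $\Phi$ preserves finite sums as well as sifted colimits, hence all colimits.

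	For $a \in L$, the norm $N_f(a)$ is an element of $L$ by \eqref{HM}.
	Extending scalars to $k'$ shows that it is $a^d$, up to a unit.
	It follows that
	\[
		\Phi(\rB(n)) \simeq Z_0/(v_0^d, \dotsc, v_{n-1}^d)[v_n^{-1}].
	\]
	By the primitive element theorem, $f$ is a base change of the universal cover over the smooth $S$-scheme of separable monic polynomials of degree $d$, given by adjoining a root.
	So Proposition~\ref{principle}(2) gives $N_f\rB(n) \otimes R = 0$, and hence $\Phi(\rB(n)) = 0$.
	Since $v_0, \dotsc, v_{n-1}$ act nilpotently on $Z_0$ and $v_n$ acts invertibly, this forces $Z_0 = 0$.\end{proof}

We are ready to conclude.

\begin{thm}[{Theorem~\ref{main-intro}}]\label{main-thm}
	Let $R$ be a normed spectrum over a $\ZZ[1/p]$-scheme $S$, and let $n \geq 1$.
	If $\KK(n{-}1) \otimes R = 0$, then $\KK(n) \otimes R = 0$.
\end{thm}

\begin{proof}
	Since $\KK(n)$ is built from $\rB(n)$, it suffices to show that the ring $A = \rA(n) \otimes R$ is zero.
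	By Propositions~\ref{finite-stage} and~\ref{descent}, it is zero over every residue field of $S$.
	The claim is Zariski local, so let $S$ be affine, and suppose that $A \neq 0$.
	Continuity, applied to the unit, and Zorn's lemma provide a minimal closed subscheme $X \subseteq S$ over which $A$ is non-zero.
	It is non-empty, and it is reduced by localization.
	The local ring of $X$ at a generic point is then a residue field of $S$, so by continuity $A$ vanishes on a non-empty principal open subset of $X$.
	By minimality it also vanishes on the closed complement.
	By localization it vanishes on $X$, a contradiction.
\end{proof}

\section*{The Counterexamples}

Both examples are colimits of normed spectra.
We use that the forgetful functor from normed spectra to commutative algebras is conservative and preserves limits and colimits, and that normed spectra are closed under smooth pullback, pushforward, $p$-localization and $p$-completion \cite[\S1.2, \S7, \S12]{BHoy}.

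Free normed algebras contain classifying spaces of finite groups, which have cells of negative Chow degree, so it is hard to tell whether killing $\tau$ freely gives zero.
Instead, we kill $\tau$ using the cochains on a projective plane, which are connective.

\begin{thm}[{Theorem~\ref{tau-intro}}]\label{tau-thm}
	Let $k$ be an algebraically closed field of characteristic different from $p$.
	There is a $p$-complete normed $M$-algebra $R$ over $k$ in which $\tau = 0$, and such that $\KK(n) \otimes R \neq 0$ for all $n \geq 0$.
\end{thm}

\begin{proof}
	Pulling back and pushing forward defines a contravariant functor $X \mapsto M^X$ from smooth $k$-schemes to normed $M$-algebras.
	It is an $\Aff^1$-invariant Nisnevich sheaf, as this can be checked on the underlying spectra, so it extends to motivic spaces.
	The normed algebra $A = M^{\PP^2}$ is free of rank $3$ as an $M$-module, and in particular it is connective.

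	Let $Y$ be the $2$-skeleton of $B\mu$.
	The map $\PP^2 \to B\Gm$ is an isomorphism on $\pi_1^{\Aff^1}$ \cite[Theorem 7.13]{Morel}.
	Since $Y$ is $2$-dimensional, the map $Y \to B\mu \to B\Gm$ therefore lifts to a map of motivic spaces $Y \to \PP^2$.
	This gives a map of spaces
	\[
		\alpha\colon Y \too \Map(\Spec k, \PP^2) \too \Map(A, M),
	\]
	where the last mapping space is taken in normed $M$-algebras.
	Let $Y \otimes A$ be the colimit of the constant $Y$-shaped diagram of normed $M$-algebras with value $A$.
	It maps to $M$ by $\alpha$, and to $A$ by collapsing $Y$.
	We form the pushout
	\[
		R_0 := M \otimes_{Y \otimes A} A,
	\]
	and let $R$ be its $p$-completion.

	Both colimits may be computed in commutative $M$-algebras.
	The connective ones are closed under colimits, and on them the functor $\pic_0$ to graded commutative $L$-algebras is a left adjoint.
	Since $Y$ is connected, $Y \otimes A \to A$ is an isomorphism on $\pic_0$.
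	So $R_0$ is connective, with $\pic_0 R_0 = L$.
	For $n \geq 1$ we get
	\[
		\pic_0(\KK(n) \otimes_M R_0) = \Fp[v_n^{\pm 1}],
	\]
	and therefore $\KK(n) \otimes R \simeq \KK(n) \otimes R_0 \neq 0$.
	The case $n = 0$ then follows from Theorem~\ref{main-thm}.

	By construction, the composite of $\alpha$ with $\Map(A, M) \to \Map(A, R)$ is homotopic to a constant map.
	Evaluating $\alpha$ on the first Chern class in $\pi_{-2,-1}A$ gives the restriction of $c$ to $Y$, which vanishes at the base point.
	Hence $c$ maps to zero in $R^{2,1}(Y)$.
	Choose a map of ordinary spectra $\Sigma\mathbb{S}/p^\infty \to \Sigma^\infty Y$ inducing an isomorphism on $\pi_1$.
	After $p$-completion, its composite to $\Sigma^\infty\CC\PP^\infty$ is a map from $S^2$ which generates $\pi_2$.
	The pullback of $c$ along this map is a unit multiple of $\tau$, so $\tau = 0$ in $R$.
\end{proof}

In characteristic $p$, on the other hand, norms do not prevent us from killing $p$ at height $1$.
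The reason is the contractibility of the \'etale classifying spaces of $p$-groups, and see \cite{Bachmann} for a closely related strict commutativity result.

\begin{prop}\label{char-p}
	Over a field of characteristic $p$, the spectrum $\KGL/p$ admits a normed structure.
	It is $\KK(0)$-acyclic but not $\KK(1)$-acyclic.
\end{prop}

\begin{proof}
	The spectrum $E = \KGL_{(p)}$ is normed, and the free normed $E$-algebra on a class $y \in \pi_{0,0}$ is
	\[
		A = \bigoplus_{d \geq 0} E \otimes \Sigma^\infty_+ \Bet\Sigma_d,
	\]
	by \cite[\S15, \S16.4]{BHoy}.
	Let $H \leq \Sigma_d$ be a Sylow $p$-subgroup.
	The map $\Bet H \to \Bet\Sigma_d$ is a sequential colimit of finite \'etale covers $Y \to X$ of smooth quasi-projective varieties, of degree prime to $p$.
	For such a cover, the transfer of $1$ has rank prime to $p$, so it is a unit in $K_0(X)_{(p)}$, and $E \otimes \Sigma^\infty_+ Y \to E \otimes \Sigma^\infty_+ X$ has a section.
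	Since $\Bet H$ is contractible \cite[\S4, Proposition 3.3]{MV}, the split monomorphism $E \to E \otimes \Sigma^\infty_+\Bet\Sigma_d$ is surjective on maps from compact objects.
	So it is an isomorphism, and $A$ is the free $E$-module on the powers of $y$.
	Thus the map $A \to E$ sending $y$ to $0$ identifies $E$ with $A/y$.
	Its pushout along the map $A \to E$ sending $y$ to $p$ is a normed spectrum with underlying module $E/p = \KGL/p$.

	This ring is non-zero and satisfies $p = 0$, so it is $\KK(0)$-acyclic.
	Its orientation sends $v_1$ to a unit, so $v_1$ is not nilpotent in $\pi_{*,*}(M \otimes \KGL/p)$.
	Hence $\pi_{*,*}(\rB(1) \otimes \KGL/p) \neq 0$, and Proposition~\ref{K-to-B} shows that $\KGL/p$ is not $\KK(1)$-acyclic.
\end{proof}

\end{document}
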